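\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate,fullpage,hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ns}{\mathrm{ns}}
\newcommand{\spc}{\mathrm{sp}}
\newcommand{\hh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cc}{\mathfrak c}
\newcommand{\pp}{\mathfrak p}
\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\smallmat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
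\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short proof of the theorem on $\ell$-adic images]{A short proof of the Rouse--Sutherland--Zureick-Brown theorem on $\ell$-adic images of Galois}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rouse, Sutherland and Zureick-Brown classified the $\ell$-adic Galois images of non-CM elliptic curves over $\Q$, apart from some nonsplit Cartan cases and two groups of level $49$. Their proof starts from earlier classification results, enumerates subgroups by machine, and determines the rational points on $21$ modular curves of genus up to $43$. We prove the same theorem from the same starting point by hand. The curves of large genus are replaced by an argument on ramification at $\ell$. For elliptic curves with a $3$-isogeny, the Tate curve and a Frattini argument reduce the problem to the equations $x^3+y^3=z^3$ and $x^3+y^3=3z^3$. We also remove the use of quadratic Chabauty at level $25$.
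\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve and $\ell$ a prime. The action of $G_\Q=\Gal(\overline\Q/\Q)$ on the $\ell$-power torsion of $E$ gives a representation
\[
\rho_{E,\ell^\infty}\colon G_\Q\to \GL_2(\Z_\ell).
\]
Its image is open when $E$ has no complex multiplication (CM) \cite{Ser72}, and Mazur's Program~B \cite{Maz77} asks which groups occur. For $\ell=2$ see \cite{RZB}; for the image modulo $\ell$ see \cite{Maz78,Ser81,BPR,Zyw15,BDMTV19,BDMTV23}; for curves with an isogeny see \cite{Gre,GRSS}; and for the groups that occur infinitely often see \cite{SZ}.

Rouse, Sutherland and Zureick-Brown \cite{RSZB} combined these results with a large computation to obtain the theorem below. This paper replaces that computation.

\subsection{Main Theorem}

Let $X_H$ be the modular curve attached to an open subgroup $H$ of $\GL_2(\Z_\ell)$. We identify a subgroup of $\GL_2(\Z/\ell^n\Z)$ with its preimage in $\GL_2(\Z_\ell)$, and write $H\le G$ for containment up to conjugacy. The normalizers of the split and nonsplit Cartan subgroups modulo $\ell^n$ are $N_{\spc}(\ell^n)$ and $N_{\ns}(\ell^n)$. For odd $\ell$, each of $N_{\spc}(\ell)$ and $N_{\ns}(\ell)$ has one conjugacy class of subgroups of index $\ell$ with surjective determinant (see \S\ref{ssec:groups}). We denote them by $N^\sharp_{\spc}(\ell^2)$ and $N^\sharp_{\ns}(\ell^2)$. Labels such as \texttt{25.50.2.1} are those of \cite{RSZB}.

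\begin{definition}
When $X_H(\Q)$ is finite, its points that are neither cusps nor CM points are called \defi{exceptional}.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.1.6]{RSZB}}]\label{T:main}
Let $H=\rho_{E,\ell^\infty}(G_\Q)$, where $E/\Q$ is a non-CM elliptic curve and $\ell$ is any prime. Then $H$ satisfies one, and only one, of these conditions:
\begin{enumerate}[{\rm(i)}]
\item $X_H$ is $\PP^1$ or an elliptic curve of rank one, $H$ is among the groups of \cite[Corollary 1.6]{SZ}, and $\pm H$ appears in \cite[Tables 1--4]{SZ};
\item $H$ appears in Table~\ref{table:exc}, and $X_H(\Q)$ contains an exceptional point;
\item $H$ lies in $N_{\ns}(27)$, $N_{\ns}(25)$, $N_{\ns}(49)$ or $N_{\ns}(121)$, or $\ell\ge19$ and $H\le N_{\ns}(\ell)$;
\item $H$ lies in $N^\sharp_{\ns}(49)=\textup{\texttt{49.147.9.1}}$ or in $N^\sharp_{\spc}(49)=\textup{\texttt{49.196.9.1}}$.
\end{enumerate}
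\end{theorem}

\begin{table}[ht]
\small
\begin{tabular}{rll}
$\ell$ & labels & description\\\toprule
2 & \texttt{16.64.2.1}, \texttt{16.96.3.\{335,338,343,346\}}, & the images for the $j$-invariants\\
  & \texttt{32.96.3.\{82,230\}} & of \cite[Theorem 1.1]{RZB}\\
5 & \texttt{25.50.2.1}, \texttt{25.75.2.1} & $N^\sharp_{\ns}(25)$, $N^\sharp_{\spc}(25)$\\
7 & \texttt{7.56.1.2}, \texttt{7.112.1.2} & $G_1$, $H_{1,1}$\\
11 & \texttt{11.60.1.\{3,4\}}, \texttt{11.120.1.\{3,4,8,9\}} & $G_i$, $H_{i,j}$ for $i,j\in\{1,2\}$\\
13 & \texttt{13.91.3.2} & $G_7$\\
17 & \texttt{17.72.1.\{2,4\}} & $G_1$, $G_2$\\
37 & \texttt{37.114.4.\{1,2\}} & $G_3$, $G_4$\\\bottomrule
\end{tabular}
\medskip
\caption{The $22$ groups of \cite[Table 1]{RSZB}. Those with $\ell\ge7$ have level $\ell$ and are named as in \cite[\S1]{Zyw15}.}\label{table:exc}
\end{table}

\subsection{Outline of proof}

The results we quote are listed in Section~\ref{sec:book}. Apart from classical material, they come from papers on which \cite{RSZB} also relies. Several are deep and computer-assisted, and we do not reprove them. From \cite{RSZB} itself we take only the statement and the labels. Given the image modulo $\ell$, we find the $\ell$-adic image in three steps.
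\begin{itemize}\setlength{\itemsep}{2pt}
\item If $E[\ell]$ is irreducible, the kernel of reduction from level $\ell^2$ to level $\ell$ is one of a few submodules of $M_2(\F_\ell)$; see Section~\ref{sec:curves}. Inertia at $\ell$ excludes most of the unwanted ones; see Section~\ref{sec:local}.
\item If $E$ has a $3$-isogeny, we place it in a family over $\PP^1$. Its image is that of the generic fiber unless some modular function takes a value that is a cube. The expansions at the cusps leave only a few candidate functions; see Section~\ref{sec:three}.
\item For one group of level $5$, we pass to an auxiliary elliptic curve with two $5$-isogenies; see Section~\ref{sec:five}.
\end{itemize}
The steps are assembled in Section~\ref{sec:proof}. They involve no subgroup enumeration, canonical models, analytic ranks or Mordell--Weil sieve, and they do not use the theorem of Kolyvagin and Kato.

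Several ideas are borrowed. The filtration in Section~\ref{sec:curves} is used by Serre \cite{Ser68}, and its analysis for Cartan normalizers is in Zywina \cite{Zyw11} and Furio \cite{Fur}. The valuations in \S\ref{ssec:val} belong to the theory of the canonical subgroup of Lubin and Katz; see \cite{LR,Smi} for their use in division fields. The curves of genus $36$ and $43$ were shown to have no $\ell$-adic points in \cite{RSZB}, from their equations. A local obstruction for $N^\sharp_{\ns}(\ell^2)$ with $\ell>7$ was found by Bisatt, Furio and Lombardo \cite{BFL} using $p$-adic Hodge theory (see also \cite{Stu}); for $\ell=11$ we obtain it from one ramification break. The Frattini argument for curves with an isogeny is Greenberg's \cite{Gre}, and its use for specialization goes back to Serre \cite[\S10.6]{Ser89}.

\section{\texorpdfstring{The modular curves $X_H$}{The modular curves X\_H}}\label{sec:curves}

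\subsection{Notation}
Until Section~\ref{sec:proof}, $\ell$ is odd unless stated otherwise. We fix a primitive cube root of unity $\omega$ and put $K=\Q(\omega)$ and $K_\infty=\Q(\mu_{3^\infty})$. We write $f\sim g$ when $f/g$ is a cube in the field under discussion, and $\fsl$ for the matrices of trace zero in $M_2(\F_\ell)$.

In this section $H$ is an open subgroup of $\GL_2(\Z_\ell)$ with $\det H=\Z_\ell^\times$. Let $H(\ell^n)$ be its image modulo $\ell^n$, let $H_n$ be the kernel of $H\to H(\ell^n)$, and put
\[
\hh_n=\{X\bmod \ell: I+\ell^nX\in H\}\simeq H_n/H_{n+1},\qquad \fs=\hh_1\cap\fsl .
\]

\subsection{Group theory}\label{ssec:groups}

\begin{lemma}\label{L:filt}
\begin{enumerate}[{\rm(a)}]
\item Each $\hh_n$ is stable under conjugation by $H(\ell)$. We have $\hh_n\subseteq\hh_{n+1}$ and $[\hh_1,\hh_1]\subseteq\hh_2$. If $\hh_n=M_2(\F_\ell)$, the level of $H$ divides $\ell^n$.
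\item If $H(\ell)$ has no quotient of order $\ell$, then $\hh_1\not\subseteq\fsl$. If $H(\ell)$ is absolutely irreducible of order prime to $\ell$, then $\hh_1=\F_\ell\oplus\fs$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take conjugates, $\ell$th powers and commutators, and use that $H$ is closed. If $\hh_1\subseteq\fsl$, the determinant modulo $\ell^2$ factors through $H(\ell)$, which then has a quotient of order $\ell$. For the last claim, average an element of $\hh_1$ with nonzero trace over $H(\ell)$ to get a nonzero scalar.
\end{proof}

Let $N$ stand for $N_{\spc}$ or $N_{\ns}$. Let $\cc\subset M_2(\F_\ell)$ be the algebra spanned by the Cartan subgroup, let $\cc_0=\cc\cap\fsl$, and let $\pp$ be the orthogonal complement of $\cc$ for the trace form. Then $\fsl=\cc_0\oplus\pp$ and $[\pp,\pp]=\cc_0$. Let $\widetilde N\subset\GL_2(\Z_\ell)$ be the Teichm\"uller lift of the finite group $N(\ell)$, and define
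\[
N^\sharp(\ell^2)=\widetilde N\cdot\{I+\ell X: X\bmod\ell\in\F_\ell\oplus\pp\}.
\]

\begin{lemma}\label{L:cartan}
Suppose that $H(\ell)\subseteq N(\ell)$ is absolutely irreducible.
\begin{enumerate}[{\rm(a)}]
\item If $\hh_n\subseteq\cc$, then $H\le N(\ell^{n+1})$.
\item If $\fs=\pp$, then $H$ has level $\ell^2$ and $H\le N^\sharp(\ell^2)$, with equality if $H(\ell)=N(\ell)$.
\item If the projective image of $H(\ell)$ has order greater than $4$, then $\pp$ is irreducible, so $\fs$ is $0$, $\cc_0$, $\pp$ or $\fsl$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Schur--Zassenhaus theorem, after conjugating by a matrix congruent to $I$ we have $H=\Delta H_1$ with $\Delta\subseteq\widetilde N$. Since $\Delta$ is nonabelian, it contains an element $\delta$ of the Cartan subgroup that is nonscalar modulo $\ell$. In (a), $\delta$ has order prime to $\ell$ and acts trivially on $\hh_1,\dots,\hh_n$, hence on $H_1/H_{n+1}$. So $H_1/H_{n+1}$ lies in the centralizer of $\delta$ modulo $\ell^{n+1}$, which is the Cartan subgroup. In (b), Lemma~\ref{L:filt} gives $\hh_1=\F_\ell\oplus\pp$ and $\hh_2=M_2(\F_\ell)$. In (c) we can take $\delta^2$ nonscalar modulo $\ell$. Then $\delta$ has distinct eigenvalues on $\pp\otimes\overline\F_\ell$, and the elements outside the Cartan subgroup exchange its eigenlines.
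\end{proof}

In particular, every subgroup of index $\ell$ in $N(\ell)$ with surjective determinant is conjugate to $N^\sharp(\ell^2)$. This identifies the labeled groups of levels $25$ and $49$ in Theorem~\ref{T:main}.

A Klein four-group in $\mathrm{PGL}_2(\F_\ell)$ acts on $\fsl$ through its three nontrivial characters, and $S_4$ permutes these transitively. So $\fsl$ is irreducible when $H(\ell)$ has projective image $S_4$.

\subsection{Modular curves}\label{ssec:mod}

Over $\mathbb C$, the curve $X_H$ is the quotient of the extended upper half plane by $H\cap\SL_2(\Z)=H\cap\SL_2(\Z[1/\ell])$. In suitable bases, the $\ell$-adic images of two $\Q$-isogenous curves are conjugate by a matrix $\smallmat100{\ell^k}$. Hence \emph{the genus of $X_H$ is an isogeny invariant}.

We use the classical coordinates at level $3$. The curve $X_0(3)$ has a coordinate $t$ with
\[
j=J_0(t)=27(t+1)(t+9)^3/t^3,
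\]
and passing to the isogenous curve replaces $t$ by $1/t$. The curve classifying ordered pairs of independent $3$-isogenies has as coordinate the parameter $h$ of the Hesse cubic $x^3+y^3+z^3=3hxyz$, and $t=h^3-1$. Over $K$ this curve is $X(3)$, with cusps $h=1,\omega,\omega^2,\infty$. The function $J_0(h^3-1)$ is invariant under $h\mapsto\omega h$ and $h\mapsto(h+2)/(h-1)$. So the four solutions of $J_0(\theta)=J_0(h^3-1)$ are
\begin{equation}\label{eq:theta}
\theta_\infty=h^3-1,\qquad \theta_i=\frac{9(h^3-1)}{(\omega^ih-1)^4}\quad(i=0,1,2).
\end{equation}
We put $f_i=3(\omega^ih-1)$, so that $\theta_\infty/\theta_i\sim f_i$. Geometrically, $X(9)\to X(3)$ is Galois with group $\fsl$. It is branched only at the four cusps, whose inertia groups are the four lines of nilpotent matrices. Note also that $N_{\spc}(3)\subset N_{\ns}(3)$, where the nonsplit line $\cc_0$ is spanned by $\smallmat0{-1}10$.

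\begin{lemma}\label{L:genus}
Let $\ell=3$ and $\hh_1\not\subseteq\fsl$. Then $X_H$ has genus $0$ in each of the following cases:
\begin{enumerate}[{\rm(a)}]
\item $\hh_1$ contains two linearly independent nilpotent matrices;
\item $H(3)$ is $N_{\spc}(3)$ or $N_{\ns}(3)$, and $\fs$ is the plane $\pp$ of the nonsplit Cartan subgroup;
\item $H(3)=\GL_2(\F_3)$, $\hh_1=\F_3$, and $H$ has level $9$.
\end{enumerate}
\end{lemma}
\begin{proof}
A cyclic cover of $\PP^1$ with at most two branch points has genus $0$.

(a) The two matrices and their bracket span $\fsl$, so the level of $H$ divides $9$. Thus $X_H$ is covered by the quotient of $X(9)$ by their span. That quotient is a cyclic cubic cover of $X(3)$, unramified at two of the four cusps.

(b) Passing to a subgroup, we may assume $H(3)=N_{\spc}(3)$. The level is $9$ by Lemma~\ref{L:cartan}. The group $N_{\spc}(3)\cap\SL_2(\F_3)$ is generated by $\smallmat0{-1}10$, which acts trivially on $\fsl/\pp$. Its preimage in $\SL_2(\Z/9\Z)$ is therefore abelian modulo $\pp$, so $X_H\to X_{\spc}^+(3)$ is geometrically cyclic of degree $3$. The target has genus $0$, two cusps, and no elliptic points of order $3$.

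(c) This is Elkies's curve \cite{Elk}. The index is $27$, and all cusps have width $9$ because $\fs=0$. So the genus is $7/4-\nu_2/4-\nu_3/3$, where $\nu_i$ counts elliptic points of order $i$. Integrality forces $\nu_2\ge3$, so it suffices to show $\nu_3>0$. The group $H(9)\cap\SL_2(\Z/9\Z)$ has order $24$ and injects into $\SL_2(\F_3)$, so it has an element of order $3$ that is nonscalar modulo $3$. By Cayley--Hamilton this element has trace $-1$. It is thus conjugate to the elliptic element $\smallmat0{-1}1{-1}$.
\end{proof}

\section{Bookkeeping}\label{sec:book}

From now on $E/\Q$ has no CM and $H=\rho_{E,\ell^\infty}(G_\Q)$. Complex conjugation has eigenvalues $\pm1$, so $H(\ell)$ is absolutely irreducible whenever it is irreducible. Besides textbook facts on elliptic curves, modular curves and local fields, we use the following results.

\begin{enumerate}[(B1)]\setlength{\itemsep}{3pt}
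\item For $\ell=2$, either $X_H(\Q)$ is infinite or $H$ is in Table~\ref{table:exc} \cite[Theorem 1.1 and Corollary 1.3]{RZB}.

\item For any $\ell$, if $X_H(\Q)$ is infinite then Theorem~\ref{T:main}(i) holds \cite[\S1]{SZ}; for $\ell=2$ see also \cite[\S6]{RZB}. If $G$ is a group named in (iii), (iv) or Table~\ref{table:exc}, then $\pm G$ is absent from the tables of \cite{SZ}, so $X_G(\Q)$ is finite.

\item Let $\ell$ be odd, and set aside the case where $\ell\ge19$ and $H\le N_{\ns}(\ell)$. Then either $X_{H(\ell)}(\Q)$ is infinite or $H(\ell)$ is a group of prime level in Table~\ref{table:exc}. For $\ell=5$ the curve $X_{H(\ell)}$ has genus $0$. If $H(\ell)$ is irreducible and proper, it is one of
\begin{itemize}
\item $N_{\spc}(\ell)$ or $N_{\ns}(\ell)$ for $\ell=3,5,7$, or $N_{\ns}(11)$;
\item two subgroups of $N_{\spc}(7)$ with projective image $S_3$;
\item a group with projective image $S_4$, for $\ell=5,13$;
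\item the subgroup $D$ of index $3$ in $N_{\ns}(5)$.
\end{itemize}
This is \cite[\S1]{Zyw15}, which incorporates \cite{Maz78,Ser81,BPR}, together with \cite{BDMTV19,BDMTV23} for $X_{\spc}^+(13)$, $X_{\ns}^+(13)$, $X_{S_4}(13)$ and $X_{\ns}^+(17)$. Two $j$-maps from \cite{Zyw15} are recalled in Section~\ref{sec:five}.

\item Suppose that $E$ has a rational $\ell$-isogeny. If $\ell\ge7$, the index of $H$ is prime to $\ell$ \cite[Theorem 1, Remark 4.2.1]{Gre}, \cite{GRSS}. If $\ell=5$, the index is not divisible by $25$, and it is divisible by $5$ only if a curve isogenous to $E$ has two independent $5$-isogenies \cite[Theorem 2]{Gre}. In particular, a curve with two independent $5$-isogenies has $5$-adic image of level $5$.

\item For $\ell=3,5,7$, the rational points of $X_{\spc}^+(\ell^2)\simeq X_0^+(\ell^4)$ are cusps and CM points \cite{Mom,MS}; see the summary in \cite[\S1]{BPR}.

\item If $\ell\ge5$ and $H(\ell)=\GL_2(\F_\ell)$, then $H=\GL_2(\Z_\ell)$ \cite[IV-23]{Ser68}.

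\item The curve $X_{\ns}^+(9)$ has genus $0$ \cite{Bar}.

\item (Euler, Gauss, Legendre.) The equation $x^3+y^3=z^3$ has no solution in $K$ with $xyz\ne0$, and $x^3+y^3=3z^3$ has no solution in $\Q$ with $z\neq0$ \cite[\S\S13.4--13.5]{HW}.
\end{enumerate}

For comparison, Table~\ref{table:cases} shows what takes the place of each of the $21$ curves treated in \cite{RSZB}. It plays no part in the proof.

\begin{table}[ht]
\begin{tabular}{lll}
curves & genus & replaced by\\\toprule
\texttt{25.625.36.1}, \texttt{121.605.41.1} & 36, 41 & Proposition~\ref{P:tame}\\
\texttt{27.729.43.1} & 43 & Proposition~\ref{P:27}\\
\texttt{9.54.2.2} & 2 & Proposition~\ref{P:9}\\
thirteen covers of $X_0(3)$ & 1 to 6 & Proposition~\ref{P:isog}\\
\texttt{25.150.4.\{7,8,9\}} & 4 & (B4)\\
\texttt{9.54.1.1} & 1 & (B5)\\\bottomrule
\end{tabular}
\medskip
\caption{The curves whose rational points are determined in \cite{RSZB}.}\label{table:cases}
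\end{table}

\section{Local obstructions}\label{sec:local}

\subsection{Valuations of torsion points}\label{ssec:val}

Normalize the valuation on $\overline\Q_\ell$ by $v(\ell)=1$. The curve $E$ acquires good or split multiplicative reduction over a finite Galois extension $k/\Q_\ell$ whose ramification index $e$ divides $12$, with $e\le6$ if $\ell\ge5$ \cite[\S5.6]{Ser72}.

We speak of the \defi{ordinary case} if this reduction is ordinary or multiplicative. The inertia group of $k$ then acts on the Tate module by $\smallmat\chi*01$, where $\chi$ is the cyclotomic character. The line on which it acts by $\chi$ is unique, hence stable under $\Gal(\overline\Q_\ell/\Q_\ell)$.

In the \defi{supersingular case}, $E[\ell^\infty]$ lies in the formal group. Let $z$ be a parameter on it and write $v(P)=v(z(P))$, so that $v(P-Q)=v(z(P)-z(Q))$. Let $m$ be the minimum of $v$ on $E[\ell]$. The points of $E[\ell]$ with $v(P)>m$ form a subgroup of order $1$ or $\ell$. So the Newton polygon of $[\ell](z)$, which joins $(1,1)$ to $(\ell^2,0)$, either is a segment or has one further vertex $(\ell,a/e)$ with $a\in\Z$. Accordingly,
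\begin{equation}\label{eq:m}
m=\frac1{\ell^2-1}\qquad\text{or}\qquad m=\frac{a}{e\ell(\ell-1)}\quad\text{with}\quad 0<a<\frac{e\ell}{\ell+1}.
\end{equation}
In the first case every point of order $\ell$ has valuation $m$. Weierstrass preparation gives $v(\ell Q)=\sum_{P\in E[\ell]}v(Q-P)$. This sum exceeds $m$ if $v(Q)\ge m$, and equals $\ell^2v(Q)$ otherwise. Hence
\begin{equation}\label{eq:div}
v(\ell Q)\le m\quad\Longrightarrow\quad v(Q)=v(\ell Q)/\ell^2 .
\end{equation}

\subsection{\texorpdfstring{Level $\ell^2$ for $\ell\ge5$}{Level l squared}}

\begin{proposition}\label{P:tame}
Let $\ell\ge5$, suppose that $\ell\nmid\#H(\ell)$, and let $\tau$ generate the (cyclic) image in $H(\ell)$ of an inertia group at $\ell$. Then $\hh_1$ contains a nonscalar matrix that commutes with $\tau$. If $\ell=11$, then $\tau^2$ is not a scalar.
\end{proposition}
\begin{proof}
In the ordinary case, wild inertia fixes $k$ and $E[\ell]$, and $\chi$ maps it onto $1+\ell\Z_\ell$. So $\hh_1$ contains a matrix $\smallmat1*00$. As $\tau$ is upper triangular, averaging over $\langle\tau\rangle$ gives a matrix of the same shape that commutes with $\tau$. The eigenvalues of $\tau^{12}$ are $1$ and $(\det\tau)^{12}$. They are distinct for $\ell=11$, because $\det\tau$ generates $\F_\ell^\times$.

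In the supersingular case put $L=k(E[\ell])$ and $n=\ell^2-1$. The ramification index of $L/\Q_\ell$ is the least common multiple of $e$ and the order of $\tau$, so it divides $n$. This excludes the second case of \eqref{eq:m}, where $a<\ell$ and so $\ell$ divides the denominator of $m$. Thus $m=1/n$, and the ramification index is exactly $n$. For $\ell=11$ it follows that $8$ divides the order of $\tau$. Then $\tau^{20}\ne1$, so $\tau^2$ is not a scalar.

Let $Q$ have order $\ell^2$. The map $\sigma\mapsto\sigma Q-Q$ embeds $\Gal(L(Q)/L)$ in $E[\ell]$, and $v(Q)=1/(n\ell^2)$ by \eqref{eq:div}. So $L(Q)/L$ is totally ramified of degree $\ell^2$, with uniformizer $z(Q)$. For $\sigma\ne1$ we have
\[
v(\sigma z(Q)-z(Q))=1/n=(n+1)\,v(z(Q)).
\]
Hence $L(Q)/L$ has a single ramification break, equal to $n$ in both numberings.

Let $\Gamma=\Gal(L(E[\ell^2])/L)$, a subgroup of $\hh_1$. The fields $L(Q)$ generate $L(E[\ell^2])$, and the upper numbering passes to quotients. So $\Gamma^{n+1}=1$ and $\#\Gamma^n\ge\ell^2$. By local class field theory \cite[XV, \S2]{Ser79}, the reciprocity map gives a $\Gal(L/\Q_\ell)$-equivariant surjection
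\[
U_L^n/U_L^{n+1}=(1+\ell\mathcal O_L)/(1+\ell\mathfrak m_L)\longrightarrow\Gamma^n .
\]
Inertia acts trivially on the source. So $\tau$ centralizes $\Gamma^n$, which has dimension at least $2$ and therefore contains a nonscalar matrix.
\end{proof}

\subsection{Level 27}

\begin{proposition}\label{P:27}
For $\ell=3$, the space $\hh_2$ contains a nonscalar matrix.
\end{proposition}
\begin{proof}
In the ordinary case, $H$ contains a matrix $g=\smallmat{10}b01$, since $10$ is a twelfth power in $\Z_3$. If $9\mid b$, then $g$ gives a nonscalar element of $\hh_2$. Otherwise $g$ or $g^3$ gives a nonzero nilpotent element of $\hh_1\subseteq\hh_2$.

In the supersingular case, let $W$ be the wild inertia subgroup of $\Gal(k(E[27])/k)$. By \eqref{eq:div}, some $Q\in E[27]$ has $v(Q)=m/81$, so $\#W\cdot em/81$ is $3$-integral. In the second case of \eqref{eq:m} we have $em=a/6$ with $a\le8$, so $81\mid\#W$. In the first case we get $27\mid\#W$. Moreover $W$ then fixes $E[3]$: for $\sigma\in W$ and $P$ of order $3$ we have $v(\sigma P-P)>v(P)$, which forces $\sigma P=P$. In both cases the kernel of $H(27)\to H(3)$ has order at least $27$. That order is $\#\hh_1\cdot\#\hh_2$, so $\dim\hh_2\ge2$.
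\end{proof}

\subsection{Level 9}

The first assertion below also follows from a computation of Elkies \cite{Elk}.

\begin{proposition}\label{P:9}
Let $\ell=3$. If $H(3)$ is $N_{\ns}(3)$ or $N_{\spc}(3)$, then $\fs\ne0$. If $H(3)=N_{\spc}(3)$, then $\fs$ is not the line spanned by $\smallmat0{-1}10$.
\end{proposition}
\begin{proof}
Let $F$ be the subfield of $\Q(E[3])$ fixed by $-I$. It contains $\omega$, and all four $3$-isogenies of $E$ are defined over it, so $j(E)=J_0(h^3-1)$ with $h\in F$. The isogenies correspond to the four elements \eqref{eq:theta} of $F$. The $3$-division field of any elliptic curve contains the cube roots of its $j$-invariant, and $\theta\sim J_0(\theta)/J_0(1/\theta)$. The $3$-torsion of a $3$-isogenous curve is a subquotient of $E[9]$ fixed by the scalars $1+3a$. Kummer theory therefore gives a Galois-equivariant embedding
\[
\langle\theta_\infty,\theta_0,\theta_1,\theta_2\rangle\hookrightarrow\Hom(\hh_1/\F_3,\mu_3)=\Hom(\fs,\mu_3).
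\]
Here the source is taken modulo cubes in $\Q(E[3])$, or equivalently in $F$.

Since $\Gal(F/\Q)$ is dihedral of order $4$ or $8$, we can embed $F$ in $\Q_3^{\rm nr}(\varpi)$, where $\varpi^4=-3$. The integers of this field modulo $\varpi^3$ form the ring $R=\overline\F_3[\varpi]/(\varpi^3)$. Every cube in $R$ lies in $\overline\F_3$, and $\omega$ does not.

We claim that if $f_0$ and $f_1/f_2$ are cubes, then $v(h-1)=1/2$. Indeed, $f_0\sim1$ gives $v(h-1)\in\frac12+\frac34\Z$. If $v(h-1)\le-1/4$ then $f_1/f_2=\omega^{-1}$ in $R$, and if $v(h-1)\ge5/4$ then $f_1/f_2=-\omega$ in $R$. Neither is a cube.

Suppose that $\fs=0$. Then every $f_i$ is a cube, so the claim applies. Thus $f_1/f_0$ and $f_2/f_0$ are integral, with images $x,y\in\overline\F_3\subset R$. The identity $f_0+\omega f_1+\omega^2f_2=0$ becomes $(1-y)+\omega(x-y)=0$, so $x=y=1$. But $f_1/f_0-1=(\omega-1)h/(h-1)$ is a unit, a contradiction.

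Now suppose that $H(3)=N_{\spc}(3)$ and that $\fs$ is the line in the statement. Inertia at $3$ in $\Gal(F/\Q)$ is generated by an element of determinant $-1$, which has two eigenlines in $E[3]$. So we may choose $h\in F\cap\Q_3^{\rm nr}$. Inertia then exchanges $\theta_1$ and $\theta_2$. As $H(3)$ has two orbits of size $2$ on lines, $\theta_\infty$ and $\theta_0$ are conjugate too. Galois acts on both $\fs$ and $\mu_3$ by the determinant, hence trivially on $\Hom(\fs,\mu_3)$. So $\theta_\infty\sim\theta_0$ and $\theta_1\sim\theta_2$. The claim gives $v(h-1)=1/2$, which is impossible in $\Q_3^{\rm nr}$.
\end{proof}

\section{Curves with a rational 3-isogeny}\label{sec:three}

\subsection{Specialization}\label{ssec:spec}

In this section $\ell=3$, and we prove the following.

\begin{proposition}\label{P:isog}
If $E$ has a rational $3$-isogeny, then $X_H$ has genus $0$.
\end{proposition}

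Let $t(x)\in K(x)$ be nonconstant, put $J=J_0(t(x))$, and suppose that $J(x_0)=j(E)$ with $x_0\in K$.

\begin{definition}
A class $f\in K(x)^\times/K(x)^{\times3}$ is \defi{admissible} if
\begin{enumerate}[({A}1)]
\item $3\mid\ord_Pf$ at every point $P$ where $J$ is finite and $3\mid\ord_PJ$;
\item whenever $\pi\in K_\infty(x)$ is a uniformizer at a point of $\PP^1(K_\infty)$ and $J=\pi^{-3^k}(1+O(\pi))$ for some $k\ge0$, the leading coefficient of $f\in K_\infty(\!(\pi)\!)$ is a cube in $K_\infty$.
\end{enumerate}
Let $V$ be the group of admissible classes. Since $j(E)\ne0$, each has a value at $x_0$ in $K^\times/K^{\times3}$. Let $V_0\subseteq V$ consist of the classes whose value is trivial.
\end{definition}

It is enough to test (A2) on one $\pi$ at each point, since the elements of $\mu_{3^\infty}$ are cubes in $K_\infty$. An element of $K^\times$ is a cube in $K_\infty$ exactly when it lies in $\langle\omega\rangle K^{\times3}$; thus $3$ and $1-\omega$ are not. For $c\in\Q^\times$, taking norms shows that $\omega^ic$ is a cube in $K$ only if $3\mid i$ and $c$ is a cube in $\Q$. If $t(x)$ and $x_0$ are defined over $\Q$, complex conjugation acts on $V_0$ and splits it into eigenspaces $V_0^+\times V_0^-$.

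Choose an elliptic curve $\mathcal E/K(x)$ with $j$-invariant $J$ and good reduction at $x_0$; this is possible because $j(E)\ne0,1728$. Let $\mathcal G$ be its Galois image in $\GL_2(\Z_3)/\{\pm I\}$. This is a pro-$3$ group, since $\mathcal E$ has a $3$-isogeny and $\omega\in K$. The fiber at $x_0$ is a quadratic twist of $E$. So the decomposition group $\mathcal D\subseteq\mathcal G$ at $x_0$ is the image of $\rho_{E,3^\infty}(G_K)$ modulo $\pm I$.

\begin{lemma}\label{L:spec}
Every character $\mathcal G\to\mu_3$ that is trivial on $\mathcal D$ is the Kummer character of a class in $V_0$. If $V_0$ is trivial, then $X_H$ has genus $0$.
\end{lemma}
\begin{proof}
Let the character cut out $K(x)(f^{1/3})$. At a point as in (A1), $\mathcal E$ has potentially good reduction and its discriminant has valuation divisible by $3$. Inertia then acts through a group of order dividing $4$, so (A1) holds. At a point as in (A2), $\mathcal E$ is a quadratic twist of a Tate curve with parameter $q=\pi^{3^k}(1+O(\pi))$. The $3$-power torsion of this Tate curve is defined over $\bigcup_nK_\infty(\!(\pi^{1/3^n})\!)$. So $f$ is a cube in that field, and (A2) holds. Triviality on $\mathcal D$ says that the value of $f$ at $x_0$ is a cube.

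Every proper closed subgroup of a pro-$3$ group is killed by a character of order $3$. So if $V_0$ is trivial, then $\mathcal D=\mathcal G$. The Galois image of $\mathcal E$ then lies in $\pm H$, and $\mathcal E$ defines a nonconstant map $\PP^1_K\to X_H$.
\end{proof}

\subsection{Cubic equations}

The polynomials $A=(x-1)^3+9x^2$ and $B=(1-x)^3+9x$ are irreducible over $\Q$, so they have no roots in $K$. They satisfy the classical identities
\begin{equation}\label{eq:AB}
\begin{aligned}
A+B&=9x(x+1), & A+\omega B&=(1-\omega)(x-\omega^2)^3,\\
A^2-AB+B^2&=3(x^2+x+1)^3,\quad & A^3+B^3&=27x(x+1)(x^2+x+1)^3 .
\end{aligned}
\end{equation}

\begin{lemma}\label{L:cubic}
\begin{enumerate}[{\rm(a)}]
\item If $y\in\Q$ and $y^3+1$ is a cube or three times a cube, then $y\in\{0,-1\}$.
\item If $y\in\Q$ and $9(y^2-y+1)$ is a cube, then $y\in\{-1,2\}$.
\item If $y\in K$ and $y(y+1)$ is a nonzero cube in $K$, then $y\in\{\omega,\omega^2\}$.
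\end{enumerate}
\end{lemma}
\begin{proof}
All three follow from (B8). For (b) use $9(y^2-y+1)=(y+1)^3+(2-y)^3$, and for (c) use the last identity in \eqref{eq:AB}.
\end{proof}

We will often use the following facts about coprime integers $a,b$. No prime other than $3$ divides two of $a$, $b$, $a\pm b$, $a^2\mp ab+b^2$. The last of these has $3$-adic valuation $1$ if $3\mid a\pm b$, and $0$ otherwise.

\subsection{\texorpdfstring{The curve $X_0(3)$}{The curve X0(3)}}

We begin the proof of Proposition~\ref{P:isog}. Write $j(E)=J_0(t_0)$ with $t_0\in\Q\setminus\{0,-1\}$, and take $x=t$. Conditions (A1) and (A2), the latter with $\pi=1/(27t)$, give $V\subseteq\langle\omega,t,t+1\rangle$. By Lemma~\ref{L:spec} we may assume $V_0\ne1$. Then one of
\[
t_0(t_0+1),\qquad t_0+1,\qquad 1/t_0+1,\qquad t_0
\]
is a rational cube. Lemma~\ref{L:cubic}(c) excludes the first. The isogeny exchanges the second and third, and preserves the genus. Two cases remain.

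\subsection{\texorpdfstring{The cover $t=h^3-1$}{The first cover}}

Suppose that $t_0=h_0^3-1$ with $h_0\in\Q$. Then $h_0\notin\{0,1,-2\}$, because $j(E)\ne0,\infty$. Take $x=h$, so that $J=27h^3(h^3+8)^3/(h^3-1)^3$. Using $\pi=1/(3h)$ we find $V\subseteq\langle\omega,f_0,f_1,f_2\rangle$. Hence
\[
V_0^+\subseteq\langle f_0,f_1f_2\rangle,\qquad V_0^-\subseteq\langle\omega,f_1/f_2\rangle .
\]
The classes $f_0f_1f_2=27(h^3-1)$ and $f_1f_2=9(h^2+h+1)$ are not in $V_0$, by Lemma~\ref{L:cubic}(a) and (b) with $y=-h_0$.

Suppose that $V_0$ contains $f_1f_2/f_0$, or that it contains both $f_0$ and some $\omega^if_1/f_2$. Write $h_0=a/b$ in lowest terms and put $M=a^2+ab+b^2$. In the first case $3M/(b(a-b))$ is a cube. In the second, $3(a-b)/b$ and $\omega^i(\omega a-b)/(\omega^2a-b)$ are cubes, and the factors $\omega a-b$ and $\omega^2a-b$ of $M$ are coprime away from $3$. In both cases $a-b$ and $M$ are cubes up to powers of $3$, and if $3\mid a-b$ then $v_3(a-b)\equiv2\pmod 3$. So $a^3-b^3=(a-b)M$ is a cube, contrary to Lemma~\ref{L:cubic}(a).

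As $\omega\notin V_0$, it follows that $V_0$ lies in $\langle f_0\rangle$ or in some $\langle\omega^if_1/f_2\rangle$. In either case there are two cusps of $X(3)$ at which all of $V_0$ is unramified. Now $\mathcal G=I+3M_2(\Z_3)$ maps onto $M_2(\F_3)$, and $\mathcal D$ maps onto $\hh_1$. By Lemma~\ref{L:spec}, every linear form that vanishes on $\hh_1$ vanishes on the inertia groups of those two cusps. So $\hh_1$ contains two independent nilpotent matrices. Since $H(3)$ is diagonal, $\hh_1\not\subseteq\fsl$, and $X_H$ has genus $0$ by Lemma~\ref{L:genus}(a).

\subsection{\texorpdfstring{The cover $t=s^3$}{The second cover}}\label{ssec:s}

Suppose that $t_0=s_0^3$ with $s_0\in\Q$. Then $s_0\notin\{0,\pm1\}$, since $J_0(1)=54000$ is a CM $j$-invariant. Take $x=s$, so that $J=27(s^3+1)(s^3+9)^3/s^9$. By (A1), an admissible class has the form
\[
c\,s^i(s+1)^j(s+\omega)^k(s+\omega^2)^l,\qquad c\in K^\times .
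\]
Condition (A2) applies with $\pi=s/3$ at $0$ and with $\pi=1/(3s)$ at $\infty$. It gives $c\sim3^{-i}$ and $c\sim3^{i+j+k+l}$ in $K_\infty$. So $i\equiv j+k+l\pmod3$, and
\[
V=\langle\omega,r,u,w\rangle,\qquad r=\frac{s+\omega}{s+\omega^2},\qquad u=\frac{s(s+1)}3,\qquad w=s^3+1 .
\]

\begin{lemma}\label{L:uw}
No nontrivial class in $\langle u,w\rangle$ takes a cube value at $s_0$.
\end{lemma}
\begin{proof}
Write $s_0=a/b$ in lowest terms and put $M=a^2-ab+b^2$. The values are $u\sim ab(a+b)/3$ and $w\sim(a+b)M$. Lemma~\ref{L:cubic}(a) shows that $w\not\sim1,3$.

If $u\sim1$, then two of $a$, $b$, $a+b$ are cubes and the other is three times a cube. This contradicts (B8).

If $uw\sim ab(a+b)^2M/3$ is a cube, then $a+b$ is a cube and $M\sim1$ or $3$. So $w\sim1$ or $3$, which is false.

If $w/u\sim3M/(ab)$ is a cube, its $3$-adic valuation shows that $3\mid ab$, say $3\mid b$ by symmetry. Then $M\sim1$ and $b\sim3$, so $9M/b^2$ is a cube. Lemma~\ref{L:cubic}(b) gives $a/b\in\{-1,2\}$, contradicting $3\mid b$.
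\end{proof}

Thus $V_0^+=1$. By Lemma~\ref{L:spec} we may assume that $\zeta r(s_0)$ is a cube in $K$ for some $\zeta\in\mu_3$. The isogeny replaces $s_0$ by $1/s_0$, and $r(1/s)=(\omega r(s))^{-1}$. So we may assume that $\zeta=1$ or $\zeta=\omega^2$.

\subsection{\texorpdfstring{The covers $z^3=\zeta r(s)$}{The last covers}}

The equation $z^3=\zeta r(s)$ defines a cubic map from the $z$-line to the $s$-line, and $s_0$ lifts to some $z_0\in K$. We show that $V_0=1$ on the $z$-line. By Lemma~\ref{L:spec}, this will finish the proof of Proposition~\ref{P:isog}.

The map is totally ramified above $s=-\omega,-\omega^2$. So by (A1) the divisor modulo $3$ of an admissible class $f$ is supported on the fibers above $s=0,\infty,-1$. These are
\[
z^3=\zeta\omega^2,\qquad z^3=\zeta,\qquad z^3=-\zeta\omega .
\]
Two of them are irreducible over $K$, and the third consists of three $K$-points. The orders of $f$ at those three points sum to $0$ modulo $3$. Let $\eta\in K(z)$ have as divisor the difference of two of them. Dividing $f$ by a power of $\eta$ makes the three orders congruent, so
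\[
f\sim g\,\eta^d,
\]
where $g$ is a constant times a monomial in $z^3-\zeta\omega^2$, $z^3-\zeta$ and $z^3+\zeta\omega$. Thus $g\in K(s)$, and $g$ satisfies (A1) on the $s$-line. Condition (A2) for $g$ is the same on both lines, since the fibers above $0$ and $\infty$ split over $K_\infty$. Finally $r\sim\zeta^{-1}$ on the $z$-line. So \S\ref{ssec:s} gives
\begin{equation}\label{eq:g}
g\text{ is admissible}\quad\Longrightarrow\quad g\in\langle\omega,u,w\rangle .
\end{equation}

\emph{The case $\zeta=1$.} Take $\eta=(z-1)/(z-\omega)$. The substitution $z\mapsto\omega z$ fixes $J$ and $g$, so it preserves $V$. Hence $V$ contains
\[
f(\omega z)/f(z)\sim(z^3-1)^d .
\]
At the poles of $J$ above $s=0$, the function $z^3-1$ takes the value $\omega^2-1$, which is not a cube in $K_\infty$. So (A2) forces $3\mid d$. Now $V_0=1$ by \eqref{eq:g} and Lemma~\ref{L:uw}.

\emph{The case $\zeta=\omega^2$.} Change coordinates by $z=-(x-\omega^2)/(x-\omega)$. Then $s=A/B$ by \eqref{eq:AB}, and the split fiber is $x=0,-1,\infty$, above $s=-1$. Since $|z_0|=1$, the corresponding point $x_0$ is real, so $x_0\in\Q\setminus\{0,-1\}$. Take $\eta=x$.

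At a root of $A$ we have $9x^2=(1-x)^3$, so $x\sim1/3$ in $K_\infty$. At a root of $B$ we have $9x=(x-1)^3$, so $x\sim3$. Comparing with $\pi=s/3$ and $\pi=1/(3s)$, we see that $xs$ is admissible. We may absorb $s^{-d}$ into $g$, so \eqref{eq:g} gives $V=\langle\omega,u,w,xs\rangle$.

Suppose that $V_0\ne1$. By Lemma~\ref{L:uw}, some $u^\alpha w^\beta(xs)^d$ with $3\nmid d$ has a rational cube as its value. Write $x_0=m/n$ in lowest terms and put
\[
a=(m-n)^3+9m^2n,\qquad b=(n-m)^3+9mn^2 .
\]
Then $s_0=a/b$ and $a+b=9mn(m+n)$. Both $a$ and $b$ are prime to $mn(m+n)$, so $\gcd(a,b)$ divides $9$. By \eqref{eq:AB} we have $u\sim3x(x+1)AB$ and $w\sim x(x+1)$. Therefore
\begin{equation}\label{eq:val}
3^\alpha a^{\alpha+d}b^{\alpha-d}\cdot(\text{a monomial in }m,\ n,\ m+n)\quad\text{is a cube.}
\end{equation}

If $m\not\equiv n\pmod3$, then $3\nmid ab$. One of $\alpha\pm d$ is prime to $3$, so $a$ or $b$ is a cube. Since $a^2-ab+b^2\sim3$, Lemma~\ref{L:cubic}(b) shows that $b/a$ or $a/b$ lies in $\{-1,2\}$. The value $-1$ is excluded because $s_0\ne-1$, and the value $2$ because $9\mid a+b$ and $3\nmid ab$.

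If $m\equiv n\pmod3$, then $3\nmid mn(m+n)$ and $v_3(a)=v_3(b)=2$. The $3$-adic valuation of \eqref{eq:val} is $5\alpha$, so $3\mid\alpha$. Both $\alpha\pm d$ are then prime to $3$, whence $a\sim b\sim9$. For $y=\omega b/a$, the identities \eqref{eq:AB} give
\[
y(y+1)\sim\omega ab(a+\omega b)\sim81(\omega-\omega^2)=(\omega-\omega^2)^9 .
\]
Lemma~\ref{L:cubic}(c) forces $y=\omega$, that is, $s_0=1$. This value was excluded, and Proposition~\ref{P:isog} is proved. \qed

\section{\texorpdfstring{The group $D$ of level $5$}{The group D of level 5}}\label{sec:five}
\setcounter{subsection}{1}\setcounter{theorem}{0}\setcounter{equation}{0}

In a suitable basis, the group $D\subset\GL_2(\F_5)$ of (B3) consists of the nonzero multiples of
\[
I,\qquad w_0=\smallmat100{-1},\qquad w_1=\smallmat0130,\qquad w_2=\smallmat0120 .
\]

\begin{proposition}\label{P:five}
If $\ell=5$ and $H(5)=D$, then $\fs=\fsl$.
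\end{proposition}
\begin{proof}
Call a line in $\F_5^2$ \defi{oblique} if it is not a coordinate axis. A nonzero nilpotent matrix with oblique kernel is a multiple of $\smallmat c{-1}{c^2}{-c}$ with $c\neq0$. Since $c^2=\pm1$, all three of its coordinates in the basis $w_0,w_1,w_2$ of $\fsl$ are nonzero. The group $D$ acts on the $w_i$ by distinct characters, so it suffices to find one such matrix in $\fs$.

Let $C$ be the diagonal subgroup of $\GL_2(\F_5)$, and put
\[
\Phi(t)=t^4+5t^3+15t^2+25t+25 .
\]
The roots of $\Phi$ are the conjugates $-\bigl(\frac k5\bigr)\sqrt5\,\zeta_5^k$ for $1\le k\le4$, and their differences are units away from $5$. By \cite[Theorem 1.4]{Zyw15} and its proof, $X_C$ and $X_D$ each have a coordinate $t$ over $\Q$ in which the $j$-maps (there called $J_2$ and $J_3$) have the following properties. The poles of $j$ on $X_C$ are $0$, $\infty$ and the roots of $\Phi$. The poles of $j$ on $X_D$ are the roots of $(t^2+5t+5)\Phi$, and $j$ vanishes at $0$ and $\infty$.

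Let $G$ be $C$ or $D$; both preserve the set of oblique lines. The six cusps of $X_G$ have width $5$, and at four of them the subgroup $\mu_5$ of the Tate curve is oblique. Those four form a Galois-stable set, so they are the roots of $\Phi$. By \cite{DR}, $X_G$ has a smooth proper model over $\Z[1/5]$ on which the cusps stay distinct and have local parameter $q^{1/5}$. This model is $\PP^1$. The function $t$ is a coordinate on it, because the roots of $\Phi$ stay distinct modulo every prime $p\ne5$.

Let $t_0=a/b$, in lowest terms, be a point of $X_G$ given by a non-CM elliptic curve, and put $\Phi_0=b^4\Phi(t_0)$. A prime $p\ne5$ then divides $\Phi_0$ exactly when the curve is potentially multiplicative at $p$ with $\mu_5$ oblique, and in that case $v_p(j)=-5v_p(\Phi_0)$. At a potentially multiplicative prime $p\ne 5$, inertia acts up to sign through the matrices $\smallmat1*01$ with $*\in v_p(j)\Z_5$, in a basis that begins with $\Z_5(1)$. At a potentially good prime $p\ne5$ it acts through a group of order dividing $24$. So for $p\neq 5$ the following are equivalent:
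\begin{enumerate}[(1)]
\item $5\nmid v_p(\Phi_0)$;
\item the image of inertia at $p$ contains a unipotent matrix $I+5X$ such that $X\bmod5$ is nonzero with oblique kernel.
\end{enumerate}
Condition (1) depends only on $t_0$, and not on $G$.

Now let $t_0\ne0,\infty$ be the point of $X_D$ given by $E$. The same value $t_0$ gives a noncuspidal rational point of $X_C$, hence an elliptic curve $E'/\Q$ with two independent $5$-isogenies. No CM curve over $\Q$ has a rational $5$-isogeny, so by (B4) the $5$-adic image of $E'$ contains $I+5M_2(\Z_5)$. The upper left entry modulo $25$ is a character $\psi$ of this image. The character $\psi^4$ has order $5$ and does not factor through the determinant. By the Kronecker--Weber theorem, it is ramified at some prime $p\ne5$. So inertia at $p$ contains a unipotent $I+5X$ where the upper left entry of $X$ is a unit, and the kernel of $X\bmod 5$ is then oblique. Thus (2) holds for $E'$. Hence (1) holds, and so (2) holds for $E$.
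\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

By (B2), condition (i) holds whenever $X_H(\Q)$ is infinite. This is the case if $X_H$ has genus $0$, because $E$ provides a rational point. Also by (B2), condition (ii) holds whenever $H$ is in Table~\ref{table:exc}. So (B1) gives (i) or (ii) for $\ell=2$. For odd $\ell$ we first show that at least one condition holds.

\subsection{\texorpdfstring{The primes $\ell\ge5$}{The primes at least 5}}

If $\ell\ge19$ and $H\le N_{\ns}(\ell)$, then (iii) holds, so we assume otherwise. By (B3), condition (i) or (ii) holds whenever the level of $H$ divides $\ell$. This settles the case $H(\ell)=\GL_2(\F_\ell)$ by (B6), and the reducible case for $\ell\ge7$ by (B4). In the reducible case for $\ell=5$, (B4) gives an isogenous curve whose image has level $5$. So $X_H$ has genus $0$, by (B3) and \S\ref{ssec:mod}.

There remain the irreducible groups listed in (B3), all of order prime to $\ell$. For them $\hh_1=\F_\ell\oplus\fs$, and $\fs\ne0$ by Proposition~\ref{P:tame}. If $\fs=\fsl$, the level is $\ell$ and we are done. This covers the groups with projective image $S_4$, for which $\fsl$ is irreducible, and the group $D$, by Proposition~\ref{P:five}. For the other groups $\ell\in\{5,7,11\}$, and Lemma~\ref{L:cartan} leaves two possibilities.
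\begin{itemize}\setlength{\itemsep}{2pt}
\item If $\fs=\cc_0$, then $H\le N(\ell^2)$. The split case contradicts (B5), and the nonsplit case is (iii).
\item If $\fs=\pp$, then $H=N^\sharp(25)$ for $\ell=5$, which is (ii), and $H\le N^\sharp(49)$ for $\ell=7$, which is (iv). For $\ell=11$, the element $\tau$ of Proposition~\ref{P:tame} has nonscalar square. So it lies in the Cartan subgroup and has centralizer $\cc$. That proposition then gives $\cc_0\subseteq\fs$, a contradiction.
\end{itemize}

\subsection{\texorpdfstring{The prime $\ell=3$}{The prime 3}}

Proposition~\ref{P:isog} covers the reducible case. By (B3) there are three others.
\begin{itemize}\setlength{\itemsep}{2pt}
\item Let $H(3)=\GL_2(\F_3)$. This group has no quotient of order $3$ and has projective image $S_4$, so $\hh_1$ is $\F_3$ or $M_2(\F_3)$. By Proposition~\ref{P:27}, $\hh_2=M_2(\F_3)$. Either $H=\GL_2(\Z_3)$ or Lemma~\ref{L:genus}(c) applies.

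\item Let $H(3)=N_{\ns}(3)$. Then $\fs\ne0$ by Proposition~\ref{P:9}. If $\fs$ is $\fsl$ or $\pp$, the genus is $0$ by Lemma~\ref{L:genus}. If $\fs=\cc_0$, then $H(9)$ is conjugate to $N_{\ns}(9)$ by Lemma~\ref{L:cartan}(a) and a comparison of orders, and $\hh_2$ is $\cc$ or $M_2(\F_3)$. In the first case $H\le N_{\ns}(27)$, which is (iii). In the second $H=N_{\ns}(9)$, which has genus $0$ by (B7).

\item Let $H(3)=N_{\spc}(3)$. Then $\fs$ is spanned by a subset of $\smallmat0{-1}10$, $\smallmat100{-1}$, $\smallmat0110$. By Proposition~\ref{P:9} this subset is neither empty nor the first matrix alone. Each of the other two generates a split Cartan algebra normalized by $H(3)$, so neither occurs alone, by Lemma~\ref{L:cartan}(a) and (B5). If the subset consists of the last two matrices, Lemma~\ref{L:genus}(b) applies. Otherwise it contains the first matrix and another one. Their sum and difference are nilpotent, and Lemma~\ref{L:genus}(a) applies.
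\end{itemize}

\subsection{The four conditions are exclusive}

By (B2), $X_H(\Q)$ is finite under (ii), (iii) and (iv), so these exclude (i).

The groups of Table~\ref{table:exc} have $\dim\hh_1=3$ for $\ell=5$ and $\dim\hh_1=4$ for $\ell=7,11$. For these primes, (iii) forces $\dim\hh_1\le2$ and (iv) forces $\ell=7$ and $\dim\hh_1\le3$. The two groups of level $37$ contain elements of order $37$ modulo $37$, unlike $N_{\ns}(37)$. So (ii) excludes (iii) and (iv).

Finally, suppose that $H\le N_{\ns}(49)$. The projective image of $H(7)$ is a $2$-group, so $H(7)=N_{\ns}(7)$ by (B3) and (B4). This group is larger than $N_{\spc}(7)$, so $H\not\le N^\sharp_{\spc}(49)$. By Proposition~\ref{P:tame}, $\fs$ is a line. As $\pp$ is irreducible, $H\not\le N^\sharp_{\ns}(49)$. So (iii) excludes (iv), and Theorem~\ref{T:main} is proved. \qed

\section{Comments on the remaining cases}

The curves in (iii) and (iv) have rational CM points, so local arguments like those of Section~\ref{sec:local} cannot show that they have no points. They are the subject of later work that takes Theorem~\ref{T:main} as its starting point: see \cite{BBHJM} for level $27$, \cite{FL,Ngu,APZB} for level $49$, and \cite{Jas} for level $121$. None of that work is used here.

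Table 1 of \cite{RSZB} also records $j$-invariants that realize each exceptional group. Theorem~\ref{T:main} concerns only the groups, and we have not recomputed those values.

\end{document}
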